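\documentclass{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,xspace}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\RegOne}{\textsc{PrivIncReg$_1$}\xspace}
\newcommand{\RegTwo}{\textsc{PrivIncReg$_2$}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\priv}{\mathrm{priv}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
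\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Private Incremental Regression: A Short Proof of the Gaussian Width Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private incremental regression, $T$ datapoints arrive one at a time, and after each arrival a differentially private algorithm must publish a near-optimal least-squares fit from a convex set $\CCC\subset\R^d$. Kasiviswanathan, Nissim, and Jin gave two mechanisms for this task. The first has excess risk $\approx\sqrt d$. Their main theorem says that the second, which adds a random projection and a lifting step, has excess risk $\approx T^{1/3}W^{2/3}$ plus terms involving the optimal risk. Here $W$ is the Gaussian width of the covariate domain plus that of $\CCC$.

We give a short proof. Gradient descent is affected by gradient noise only along differences of points of $\CCC$, and one Gaussian comparison bounds the noise in those directions. It follows that the \emph{first} mechanism, with a suitable step size and number of steps, already has excess risk $\approx w(\CCC)$. This implies the bound of the main theorem with no projection at all. We then deduce the theorem for the second mechanism as well. The only results quoted without proof are the privacy of the Gaussian mechanism, Gaussian concentration, and the Sudakov--Fernique inequality.
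\end{abstract}

\section{Introduction}
A regression model that is refitted whenever a new record arrives exposes each record many times. Differential privacy~\cite{DMNS06,DNPR10} limits what the whole sequence of fits reveals about any one record, and the question is how much accuracy this costs. Kasiviswanathan, Nissim, and Jin~\cite{KNJ17} posed this question and showed that the cost can be bounded in terms of the geometry of the problem, with no explicit dependence on its dimension. The purpose of this paper is to prove their theorem more simply.

\smallskip
\noindent\textbf{Incremental Setting.} The input is a stream $(\vx_1,y_1),\dots,(\vx_T,y_T)$, where $|y_i|\le1$ and the $\vx_i$ lie in a known subset $\XXX$ of the Euclidean unit ball of $\R^d$. A compact convex set $\CCC\subset\R^d$ is also known. Put
$$\LLL_t(\theta)=\sum_{i=1}^t(y_i-\ip{\vx_i}{\theta})^2,\qquad \hat\theta_t\in\mathrm{argmin}_{\theta\in\CCC}\,\LLL_t(\theta),\qquad \OPT_t=\LLL_t(\hat\theta_t).$$
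After reading the $t$th datapoint, the algorithm publishes some $\theta_t^\priv\in\CCC$. Its \emph{excess risk} at that time is $\LLL_t(\theta_t^\priv)-\OPT_t$.

\subsection{Our Results}
We begin with the statement to be proved. Let $w(\cdot)$ denote Gaussian width, let $\|\CCC\|=\sup_{\theta\in\CCC}\|\theta\|$, and set $W=w(\XXX)+w(\CCC)$ and $R=\max\{1,\|\CCC\|\}$. The parameters have their usual ranges: $T\ge2$, $0<\eps\le1$, and $0<\delta,\beta\le1/2$.

\begin{theorem}[{\cite[Theorem 5.7]{KNJ17}}]\label{thm:knj}
Algorithm \RegTwo is $(\eps,\delta)$-differentially private. With probability at least $1-\beta$, its excess risk at every time $t\le T$ is
\begin{equation}\label{eqn:knj}
O\left(\frac{T^{\frac13}W^{\frac23}R^2\log^2T\sqrt{\log(1/\delta)\log(1/\beta)}}{\eps}+T^{\frac16}W^{\frac13}R\sqrt{\OPT_t}+T^{\frac14}W^{\frac12}R^{\frac32}\sqrt[4]{\OPT_t}\right).
\end{equation}
\end{theorem}

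The bound is printed in~\cite{KNJ17} with $\|\CCC\|$ in place of $R$, and the proof there tacitly uses $\|\CCC\|=\Omega(1)$. Without such a normalization no private algorithm satisfies it (Section~\ref{sec:disc}).

The original proof bounds the Euclidean norm of the gradient noise, which grows as the square root of the dimension. It therefore reduces the dimension by Gordon's embedding theorem~\cite{Gor88} and invokes the $M^\star$ bound for the lifting step. Three lemmas then relate the projected and original losses, and a quartic equation is solved by computer algebra. We replace this argument by the following two steps, summarized in Table~\ref{tab:results}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Mechanism & Excess risk in~\cite{KNJ17} & Excess risk proved here\\
\hline\hline
\RegOne & $\sqrt d$ & $w(\CCC)$ \ (Corollary~\ref{cor:main})\\
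\hline
\RegTwo & $T^{\frac13}W^{\frac23}+T^{\frac16}W^{\frac13}\sqrt{\OPT_t}+T^{\frac14}W^{\frac12}\sqrt[4]{\OPT_t}$ & $T^{\frac13}W^{\frac23}+T^{\frac16}W^{\frac13}\sqrt{\OPT_t}$ \ (Theorem~\ref{thm:proj})\\
\hline
\end{tabular}
\caption{Bounds for $\|\CCC\|=1$, omitting $1/\eps$ and logarithms of $T,1/\delta,1/\beta$. Our bound in the first row uses $T$ gradient steps of size $1/(2T)$. The two bounds in the second row are equivalent, as the third term is the geometric mean of the other two.}
\label{tab:results}
\end{table}

\begin{enumerate}
\item[\textbf{(1)}] \textbf{The Bound Without Projection.} In the analysis of projected gradient descent, the gradient error appears only in inner products with vectors of $\CCC-\CCC$. For least squares, these inner products are a Gaussian bilinear form, and its supremum is of order $w(\CCC)$. So \RegOne has excess risk $\approx\min\{w(\CCC),T\}$, which is at most $T^{1/3}W^{2/3}$. This is a complete proof that~\eqref{eqn:knj} is achievable by an efficient private algorithm. It also removes the dependence on $w(\XXX)$ and $\OPT_t$, and the polynomial dependence on $T$.

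\item[\textbf{(2)}] \textbf{The Bound for the Projected Mechanism.} Theorem~\ref{thm:knj} names a particular algorithm, which can use less memory, so we prove the bound for that algorithm too. Given (1), it suffices to show that projection changes each prediction $\ip{\vx}{\theta}$ by a small additive amount. We derive this from the same Gaussian comparison, and the triangle inequality in $\R^t$ finishes the proof.
\end{enumerate}

In both steps, the event on which the algorithm is accurate does not depend on the stream. The risk bounds therefore cover datapoints chosen after seeing earlier outputs or the projection matrix, as required in~\cite{KNJ17}.

\smallskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} lists the standard facts we use. Sections~\ref{sec:direct} and~\ref{sec:proj} carry out steps (1) and (2). No result of~\cite{KNJ17} is assumed.

\subsection{Related Work}
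\noindent\textbf{Private Incremental Algorithms.} Both algorithms analyzed here are from~\cite{KNJ17}, and both are built on the Tree Mechanism of Dwork \emph{et al.}~\cite{DNPR10} and Chan \emph{et al.}~\cite{CSS11}. Recent work treats unconstrained continual regression~\cite{AHR26} and continual release of the optimal loss value~\cite{GTZ26}. We know of no earlier proof of Theorem~\ref{thm:knj} other than the original one.

\smallskip
\noindent\textbf{Private ERM and Gaussian Width.} Talwar \emph{et al.}~\cite{TTZ14} obtained excess risk $\approx w(\CCC)$ in the batch setting. Corollary~\ref{cor:main} gives this dependence for least squares on a stream. Random projections were used for private batch ERM by Kasiviswanathan and Jin~\cite{KJ16}, and for locally private regression by Zheng \emph{et al.}~\cite{ZMW17}.

\smallskip
\noindent\textbf{Inexact Gradient Methods.} The idea of measuring gradient error against differences of feasible points is taken from d'Aspremont~\cite{dA08}. Lemma~\ref{lem:descent} is the standard descent argument in that error model; see also~\cite{DGN14}. Loh and Wainwright~\cite{LW12} showed, under restricted eigenvalue conditions, that projected gradient descent succeeds on least-squares objectives made nonconvex by noise. We need no such conditions, since we bound only the risk.

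\smallskip
\noindent\textbf{Gaussian Matrices.} Lemma~\ref{lem:chevet} and its proof are classical and go back to Chevet~\cite{Che78} and Gordon~\cite{Gor85}. Lemma~\ref{lem:dev} is the Gaussian matrix deviation inequality, which Schechtman~\cite{Sch06} and Liaw \emph{et al.}~\cite{LMPV17} obtain from the majorizing measure theorem. Our proof is a weighted version of the decoupling and comparison argument that van Handel~\cite{vH17} gives for sample covariance matrices. The decoupling step also appears in~\cite{LV12}.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notation.} Vector norms are Euclidean, $[t]=\{1,\dots,t\}$, and $\log$ has base $2$. A \emph{standard Gaussian} vector or matrix has independent $\NNN(0,1)$ entries. For a set $A$ we write $\|A\|=\sup_{\va\in A}\|\va\|$, and $A\pm B=\{\va\pm\vb:\va\in A,\vb\in B\}$. Euclidean projection onto $\CCC$ is $P_\CCC$. We abbreviate
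$$D=\|\CCC-\CCC\|\le2R,\qquad \kappa=\frac{\log^{3/2}T\sqrt{\log(1/\delta)}}{\eps}\ge1,\qquad \lambda=\sqrt{\log(T/\beta)}\ge1,$$
and assume $D>0$, as otherwise there is nothing to estimate. Since $\lambda^2\le2\log T\log(1/\beta)$, the quantity $\kappa\lambda R^2T^{1/3}W^{2/3}$ is at most a constant times the first term of~\eqref{eqn:knj}.

\begin{definition}[Gaussian Width]
For a nonempty bounded $A\subset\R^n$, let $w(A)=\E\sup_{\va\in A}\ip{\vg}{\va}$, with $\vg$ standard Gaussian.
\end{definition}
Width is monotone and translation invariant, $w(A\pm B)=w(A)+w(B)$, and $w(\{\va,\vb\})=\|\va-\vb\|/\sqrt{2\pi}$. Also $A\cup\{\zero\}\subseteq A-\{\zero,\va\}$ for $\va\in A$. With the Cauchy--Schwarz inequality, these give
\begin{equation}\label{eqn:width}
\|A-A\|/\sqrt{2\pi}\le w(A)\le\sqrt n\,\|A-A\|,\qquad w(A\cup\{\zero\})\le w(A)+\|A\|.
\end{equation}

\begin{definition}[Differential Privacy on Streams~\cite{DMNS06,DNPR10}]
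An algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private if $\Pr[\mathcal A(\Gamma)\in E]\le e^\eps\Pr[\mathcal A(\Gamma')\in E]+\delta$ whenever the streams $\Gamma,\Gamma'$ differ in one datapoint and $E$ is a measurable set of output sequences.
\end{definition}
This property is preserved by post-processing. We use three textbook theorems.

\begin{theorem}[Gaussian Mechanism {\cite[Theorem A.1]{DR14}}]\label{thm:mech}
Suppose that changing one datapoint moves a vector-valued statistic by at most $\Delta$ in Euclidean norm. Adding independent $\NNN(0,\sigma^2)$ noise to its coordinates is $(\eps,\delta)$-differentially private if $\eps\le1$ and $\sigma^2\ge2\Delta^2\ln(2/\delta)/\eps^2$.
\end{theorem}

\begin{theorem}[Gaussian Concentration {\cite[Theorem 5.6]{BLM13}}]\label{thm:conc}
If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\Pr[F>\E F+Lu]\le e^{-u^2/2}$ for all $u>0$.
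\end{theorem}

\begin{theorem}[Sudakov--Fernique {\cite[Theorem 7.2.11]{Ver18}}]\label{thm:sf}
If two centered, separable Gaussian processes satisfy $\E(X_p-X_{p'})^2\le\E(Y_p-Y_{p'})^2$ for all $p,p'$, then $\E\sup_pX_p\le\E\sup_pY_p$.
\end{theorem}

\section{Private Incremental Linear Regression: Without Projection}\label{sec:direct}
Algorithm~\ref{alg:one} is the first mechanism of~\cite{KNJ17}, with the same noise. We have written its two Tree Mechanisms as a single one on $d\times(d+1)$ matrices, and left the step size $\eta$ and the number of steps $r$ as parameters. A \emph{dyadic interval} is a subset of $[T]$ of the form $\{j2^k+1,\dots,(j+1)2^k\}$. Each index lies in at most $2\log T$ of them, and the binary expansion of $t$ partitions $[t]$ into at most $2\log T$ of them.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\RegOne$(\CCC,\eta,r)$}\label{alg:one}
Set $\sigma^2\leftarrow32\log^2T\,\ln(4/\delta)/\eps^2$ and fix $\theta_1\in\CCC$\;
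\For{$t=1,\dots,T$}{
For each dyadic interval $I$ ending at $t$, let $S_I\leftarrow\sum_{i\in I}\vx_i\,(\vx_i^\top,y_i)$ plus fresh $\NNN(0,\sigma^2)$ noise in every entry\;
Let $M_t$ be the sum of the $S_I$ over the dyadic partition of $[t]$, and let $g_t(\theta)=2M_t\binom{\theta}{-1}$\;
For $k=1,\dots,r-1$, let $\theta_{k+1}\leftarrow P_\CCC(\theta_k-\eta\,g_t(\theta_k))$\;
Publish $\theta_t^\priv\leftarrow\frac1r\sum_{k=1}^r\theta_k$\;
}
\end{algorithm}

Without noise, $g_t$ would equal $\nabla\LLL_t$. Hence
\begin{equation}\label{eqn:noise}
g_t(\theta)-\nabla\LLL_t(\theta)=2\sigma_tG_t\tbinom{\theta}{-1},\qquad\sigma_t\le\sigma\sqrt{2\log T}=O(\kappa),
\end{equation}
where $G_t$ is a standard Gaussian matrix determined by the noise alone. This error has norm $\approx\sqrt d$, but we will only need the smaller quantity
$$\xi_t=\sup_{\va\in\CCC-\CCC,\ \theta\in\CCC}\ip{\va}{g_t(\theta)-\nabla\LLL_t(\theta)}\ \ge0 .$$

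\begin{lemma}\label{lem:descent}
If $\eta\le1/(2T)$, then $\LLL_t(\theta_t^\priv)-\OPT_t\le\xi_t+3RD/(\eta r)$.
\end{lemma}
\begin{proof}
The function $\LLL_t$ is convex, and its Hessian has norm at most $2T\le1/\eta$. This gives the first line below. The second uses the definition of $\xi_t$ and the projection inequality $\ip{\theta_k-\eta g_t(\theta_k)-\theta_{k+1}}{\hat\theta_t-\theta_{k+1}}\le0$.
\begin{align*}
\LLL_t(\theta_{k+1})-\OPT_t
&\le\ip{\nabla\LLL_t(\theta_k)}{\theta_{k+1}-\hat\theta_t}+\tfrac1{2\eta}\|\theta_k-\theta_{k+1}\|^2\\
&\le\xi_t+\tfrac1\eta\ip{\theta_k-\theta_{k+1}}{\theta_{k+1}-\hat\theta_t}+\tfrac1{2\eta}\|\theta_k-\theta_{k+1}\|^2\\
&=\xi_t+\tfrac1{2\eta}\big(\|\theta_k-\hat\theta_t\|^2-\|\theta_{k+1}-\hat\theta_t\|^2\big).
\end{align*}
So the excess risks of $\theta_2,\dots,\theta_r$ sum to at most $r\xi_t+D^2/(2\eta)\le r\xi_t+RD/\eta$. That of $\theta_1$ is at most $2RD/\eta$, since $\|\nabla\LLL_t\|\le4TR\le2R/\eta$ on $\CCC$. Divide by $r$ and use convexity.
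\end{proof}

By~\eqref{eqn:noise}, $\xi_t$ is the supremum of a Gaussian bilinear form. The next lemma bounds such suprema.

\begin{lemma}\label{lem:chevet}
Let $G\in\R^{m\times n}$, $\vg\in\R^m$, $\vh\in\R^n$ be independent and standard Gaussian. For every nonempty bounded $P\subset\R^m\times\R^n$,
$$\E\sup_{(\va,\vb)\in P}\ip{\va}{G\vb}\le\E\sup_{(\va,\vb)\in P}\|\vb\|\ip{\vg}{\va}+\E\sup_{(\va,\vb)\in P}\|\va\|\ip{\vh}{\vb}.$$
\end{lemma}
\begin{proof}
For $p=(\va,\vb)$, put $X_p=\ip{\va}{G\vb}$ and $Y_p=\|\vb\|\ip{\vg}{\va}+\|\va\|\ip{\vh}{\vb}$. Then $\E X_pX_{p'}=\ip{\va}{\va'}\ip{\vb}{\vb'}$ and $\E Y_pY_{p'}=\|\vb\|\|\vb'\|\ip{\va}{\va'}+\|\va\|\|\va'\|\ip{\vb}{\vb'}$. Therefore $\E(Y_p-Y_{p'})^2-\E(X_p-X_{p'})^2$ equals
$$\big(\|\va\|\|\vb\|-\|\va'\|\|\vb'\|\big)^2+2\big(\|\va\|\|\va'\|-\ip{\va}{\va'}\big)\big(\|\vb\|\|\vb'\|-\ip{\vb}{\vb'}\big)\ge0,$$
and Theorem~\ref{thm:sf} applies.
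\end{proof}

\begin{theorem}\label{thm:direct}
Algorithm \RegOne is $(\eps,\delta)$-differentially private. If $\eta\le1/(2T)$, then with probability at least $1-\beta$, for all streams and all $t\in[T]$,
$$\LLL_t(\theta_t^\priv)-\OPT_t=O\left(\kappa R\big(w(\CCC)+\lambda D\big)+\frac{RD}{\eta r}\right).$$
\end{theorem}
\begin{proof}
\textbf{Privacy Analysis.} Each matrix $\vx_i(\vx_i^\top,y_i)$ has Frobenius norm at most $\sqrt2$ and enters at most $2\log T$ interval sums. So Theorem~\ref{thm:mech} applies to the list of all these sums, with $\Delta^2=16\log T$. The outputs are a function of the noisy list.

\noindent\textbf{Utility Analysis.} Let $A=\CCC-\CCC$ and $B=(\CCC\times\{-1\})\cup\{\zero\}$. By~\eqref{eqn:noise}, $\xi_t\le2\sigma_tZ_t$, where $Z_t=\sup_{\va\in A,\vb\in B}\ip{\va}{G_t\vb}$. Both sets contain $\zero$, so Lemma~\ref{lem:chevet} and~\eqref{eqn:width} give
$$\E Z_t\le\|B\|\,w(A)+\|A\|\,w(B)\le4R\,w(\CCC)+D\big(w(\CCC)+2R\big)\le6R\,w(\CCC)+2RD.$$
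Moreover, $Z_t$ is a $2RD$-Lipschitz function of $G_t$. By Theorem~\ref{thm:conc} with $u=2\lambda$ and a union bound, with probability at least $1-\beta$ we have $Z_t\le6R(w(\CCC)+\lambda D)$ for all $t$. Now apply Lemma~\ref{lem:descent}.
\end{proof}

\begin{corollary}\label{cor:main}
Take $\eta=1/(2T)$ and $r=T$. With probability at least $1-\beta$, for all streams and all $t\in[T]$, the excess risk of \RegOne is $O(\kappa\lambda R\,w(\CCC))$, and it satisfies~\eqref{eqn:knj}.
\end{corollary}
\begin{proof}
The first claim holds because $D=O(w(\CCC))$ by~\eqref{eqn:width}. For the second, note that $\LLL_t\le4R^2T$ on $\CCC$ and that $\min\{w(\CCC),T\}\le T^{1/3}W^{2/3}$.
\end{proof}

\begin{remark}
With these parameters, each timestep takes at most $T$ matrix-vector products and projections onto $\CCC$. When $\CCC$ is the unit $L_1$-ball, the excess risk is $O(\kappa\lambda\sqrt{\log(2d)})$, even if the covariates range over the entire Euclidean unit ball.
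\end{remark}

\section{Private Incremental Linear Regression: With Projection}\label{sec:proj}
Algorithm~\ref{alg:two} is the second mechanism of~\cite{KNJ17}, with two choices left free. First, we allow any $\eta\le1/(2T)$ and $r$ with $1/(\eta r)=O(\kappa\sqrt m)$, which includes the original setting.\footnote{That setting is $r=\Theta((1+T/(\kappa\sqrt m))^2)$ and $\eta=R/(\sqrt r(\alpha'+L))$, where $R=\|\CCC\|$, $\alpha'=\Theta(\kappa R\sqrt m)$, and $L=2T(1+R)$ is the Lipschitz bound. Using $\|\Phi\CCC\|$ for $R$ in $\eta$ and $L$ affects only constants: in the nontrivial case $\gamma\le1/2$, the two radii agree within a factor of $2$ by~\eqref{eqn:embed}.} Second, we allow any preimage in $\CCC$ in the lifting step. The original takes the preimage of least Minkowski functional, which lies in $\CCC$ when $\zero\in\CCC$, as is presumed there.

\begin{algorithm}[ht]
\DontPrintSemicolon
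\caption{\RegTwo}\label{alg:two}
Set $\gamma\leftarrow(W/T)^{1/3}$ and $m\leftarrow\lceil c\max\{W^2,\lambda^2\}/\gamma^2\rceil$, for a large enough absolute constant $c$\;
Draw $\Phi\in\R^{m\times d}$ with independent $\NNN(0,1/m)$ entries\;
Let $\vz(\vx)=\|\vx\|\,\Phi\vx/\|\Phi\vx\|$, with $\vz(\vx)=\zero$ if $\Phi\vx=\zero$\;
\For{$t=1,\dots,T$}{
Pass $(\vz(\vx_t),y_t)$ to \RegOne$(\Phi\CCC,\eta,r)$, and let $\vartheta_t\in\Phi\CCC$ be its output\;
From $\Phi$ and $\vartheta_t$, compute and publish some $\theta_t^\priv\in\CCC$ with $\Phi\theta_t^\priv=\vartheta_t$\;
}
\end{algorithm}

We first show that $\Phi$ nearly preserves norms, and then that it nearly preserves predictions.

\begin{lemma}\label{lem:dev}
If $S=-S\subset\R^d$ is bounded and $w(S)>0$, then $\E\sup_{\vv\in S}\big|\|\Phi\vv\|-\|\vv\|\big|\le7w(S)/\sqrt m$.
\end{lemma}
\begin{proof}
Put $\omega=w(S)/\sqrt m$ and $\nu_\vv=\max\{\|\vv\|,\omega\}$. If $\big|\|\Phi\vv\|-\|\vv\|\big|>\omega$, then $\|\Phi\vv\|+\|\vv\|\ge\nu_\vv$. So in every case
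$$\big|\|\Phi\vv\|-\|\vv\|\big|\le\omega+\big|\|\Phi\vv\|^2-\|\vv\|^2\big|/\nu_\vv.$$
Let $\Phi'$ be an independent copy of $\Phi$. Then $U=(\Phi+\Phi')/\sqrt2$ and $V=(\Phi-\Phi')/\sqrt2$ are independent of each other, each is distributed as $\Phi$, and $\|\Phi\vv\|^2-\|\vv\|^2=2\,\E[\ip{U\vv}{V\vv}\mid\Phi]$. By Jensen's inequality, it suffices to prove $\E\sup_\vv|\ip{U\vv}{V\vv}|/\nu_\vv\le3\omega$.

Condition on $U$, and apply Lemma~\ref{lem:chevet} to $\sqrt m\,V$ and the pairs $(\pm U\vv/\nu_\vv,\vv)$. As $\|\vv\|\le\nu_\vv$ and $S=-S$, this gives
$$\sqrt m\;\E\sup_\vv\frac{|\ip{U\vv}{V\vv}|}{\nu_\vv}\le\E\sup_\vv\ip{U^\top\vg}{\vv}+w(S)\,\E\sup_\vv\frac{\|U\vv\|}{\nu_\vv}.$$
Given $\vg$, the vector $U^\top\vg$ is a standard Gaussian scaled by $\|\vg\|/\sqrt m$, so the first term on the right is at most $w(S)$. For the second, apply Lemma~\ref{lem:chevet} to $\sqrt m\,U$ and the pairs $(\va,\vv/\nu_\vv)$ with $\|\va\|=1$. This gives $\sqrt m\,\E\sup_\vv\|U\vv\|/\nu_\vv\le\E\|\vg\|+w(S)/\omega\le2\sqrt m$. The right side above is thus at most $3w(S)$.
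\end{proof}

\begin{lemma}\label{lem:pred}
Let $\gamma\le1/2$. With probability at least $1-\beta/2$, we have $\|\Phi\CCC\|\le2R$, $\|\Phi\CCC-\Phi\CCC\|\le D+\gamma R$, and
$$|\ip{\vz(\vx)}{\Phi\theta}-\ip{\vx}{\theta}|\le10\gamma R\qquad\text{for all }\vx\in\XXX,\ \theta\in\CCC.$$
\end{lemma}
\begin{proof}
Let $K=\XXX\cup R^{-1}\CCC\cup\{\zero\}$ and $S=K-K$, so that $K\subseteq S$ and $\|S\|\le2$. Since $K\subseteq(\XXX\cup\{\zero\})+(R^{-1}\CCC\cup\{\zero\})$, we get $w(S)\le2W+4$ from~\eqref{eqn:width}. The supremum in Lemma~\ref{lem:dev} is a $(2/\sqrt m)$-Lipschitz function of $\sqrt m\,\Phi$. By Theorem~\ref{thm:conc} with $u=2\lambda$, with probability at least $1-\beta/2$,
\begin{equation}\label{eqn:embed}
\sup_{\vv\in S}\big|\|\Phi\vv\|-\|\vv\|\big|\le\frac{7(2W+4)+4\lambda}{\sqrt m}\le\gamma.
\end{equation}
This gives the first two claims, and shows that $\Phi$ changes squared norms on $S$ by at most $5\gamma$. For $\vu=\theta/R$, the identity $2\ip{\vx}{\vu}=\|\vx\|^2+\|\vu\|^2-\|\vx-\vu\|^2$ then yields $|\ip{\Phi\vx}{\Phi\vu}-\ip{\vx}{\vu}|\le8\gamma$. Replacing $\Phi\vx$ by $\vz(\vx)$ costs at most $2\gamma$ more, since $\|\vz(\vx)-\Phi\vx\|\le\big|\|\vx\|-\|\Phi\vx\|\big|\le\gamma$ and $\|\Phi\vu\|\le2$.
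\end{proof}

\begin{theorem}\label{thm:proj}
Algorithm \RegTwo is $(\eps,\delta)$-differentially private. With probability at least $1-\beta$, for all streams with covariates in $\XXX$ and all $t\in[T]$,
$$\LLL_t(\theta_t^\priv)-\OPT_t=O\left(\kappa\lambda R^2T^{\frac13}W^{\frac23}+RT^{\frac16}W^{\frac13}\sqrt{\OPT_t}\right).$$
In particular, Theorem~\ref{thm:knj} holds.
\end{theorem}
\begin{proof}
\textbf{Privacy Analysis.} For every fixed $\Phi$ we have $\|\vz(\vx)\|\le1$, so Theorem~\ref{thm:direct} applies. The lifting step is post-processing.

\noindent\textbf{Utility Analysis.} Put $\rho=\sqrt{\OPT_t}$ and $s=10\gamma R\sqrt T=10RT^{1/6}W^{1/3}$. The claimed bound is $O(\kappa\lambda s^2+s\rho)$. Since $\sqrt{\LLL_t}$ is the norm of the vector of residuals, every $\theta\in\CCC$ has $\sqrt{\LLL_t(\theta)}\le\rho+D\sqrt T$. This proves the claim if $D\le4\gamma R$. So assume $D>4\gamma R$, which forces $\gamma<1/2$, and fix a $\Phi$ satisfying Lemma~\ref{lem:pred}.

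Let $\LLL_t^\proj(\theta)=\sum_{i\le t}(y_i-\ip{\vz(\vx_i)}{\Phi\theta})^2$. We have $\|\Phi\CCC\|\le2R$ and $\|\Phi\CCC-\Phi\CCC\|\le2D$, hence $w(\Phi\CCC)\le2D\sqrt m$. Also $\lambda\le\sqrt m$. So by Theorem~\ref{thm:direct}, with probability at least $1-\beta/2$, all streams and all $t$ satisfy $\LLL_t^\proj(\theta_t^\priv)\le\LLL_t^\proj(\hat\theta_t)+\alpha$, where
$$\alpha=O(\kappa RD\sqrt m)=O\big(\kappa R(DW+D\lambda)/\gamma\big)=O(\kappa\lambda R^2W/\gamma)=O(\kappa\lambda s^2).$$
Here we used $D\le2R$, $D=O(W)$, and $W/\gamma=\gamma^2T$.

By Lemma~\ref{lem:pred} and the triangle inequality in $\R^t$, the square roots of $\LLL_t$ and $\LLL_t^\proj$ differ by at most $s$ on $\CCC$. Applying this at $\theta_t^\priv$ and at $\hat\theta_t$ gives
\[
\LLL_t(\theta_t^\priv)\le\Big(s+\sqrt{(\rho+s)^2+\alpha}\Big)^2\le(\rho+2s)^2+\alpha+2s\sqrt\alpha\le\rho^2+4s\rho+5s^2+2\alpha.\qedhere
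\]
\end{proof}

\subsection{Discussion about Theorem~\ref{thm:proj}}\label{sec:disc}
\noindent\textbf{The Role of Projection.} The bound of Corollary~\ref{cor:main} is never worse than that of Theorem~\ref{thm:proj}. What projection can save is memory. The interval sums in use occupy $O(m^2\log T)$ numbers in place of $O(d^2\log T)$, though $\Phi$ must also be stored.

\smallskip
\noindent\textbf{Additive Distortion.} Gordon's theorem is quoted in~\cite[Theorem 5.1]{KNJ17} with multiplicative error for arbitrary sets. That form requires the width of the \emph{normalized} set: for example, when $m<d$ the unit $L_1$-ball contains nonzero vectors in the kernel of $\Phi$. The additive estimate~\eqref{eqn:embed} avoids this issue, so Theorem~\ref{thm:proj} holds with $W=w(\XXX)+w(\CCC)$ as stated.

\smallskip
\noindent\textbf{The Normalization of $\CCC$.} One cannot replace $R$ by $\|\CCC\|$ in~\eqref{eqn:knj} for arbitrarily small sets. Take $d=1$, $\XXX=\{1\}$, $\CCC=[-a,a]$, $T=2$, $\eps=1$, and $\delta=\beta=0.1$. The bound would then be $O(a^{4/3})$ as $a\to0$. Consider two neighboring streams that begin with $(1,1)$ and $(1,-1)$. Excess risk below $a$ at time $1$ requires a positive output on the first and a negative output on the second. No private algorithm achieves each with probability $0.9$, because $0.9>0.1e+0.1$.

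\end{document}
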